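\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\CSBM}{\mathrm{CSBM}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\emb}{emb}

\title{A Short Proof of Efficient Graph Matching\\ for Correlated Stochastic Block Models}
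\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chai and R\'acz proved that correlated stochastic block models with two balanced communities and logarithmic average degree can be matched in polynomial time when the edge correlation $s$ satisfies $s^2>\alpha$, where $\alpha\approx 0.338$ is Otter's constant. The matching is almost exact in general, and exact above the information-theoretic threshold. We give a short proof of this theorem whose only outside ingredient is Otter's count of rooted trees. Our algorithm compares branches of the two graphs through signed counts of all rooted trees with about $\sqrt{\log\log n}$ edges. It pairs two vertices when about $\log n/\log\log n$ of their branches can be matched. This one rule gives both almost exact and exact matching, without community estimates, chandeliers, color coding, or seeded completion. It runs in time $n^{2+o(1)}$, and it extends to block models with more communities, provided that their expected degrees are equal.
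\end{abstract}

\section{Introduction}\label{sec:intro}

Graph matching asks for the hidden correspondence between the vertices of two similar networks. It arises in the de-anonymization of social networks~\cite{NS09} and in the alignment of protein networks~\cite{SXB08}. Its average-case theory began with correlated Erd\H{o}s--R\'enyi graphs~\cite{PG11}. For these, Mao, Wu, Xu, and Yu~\cite{MWXY23} gave a polynomial-time algorithm that succeeds once the squared correlation exceeds Otter's constant.

Networks with communities are more naturally described by \emph{correlated stochastic block models (correlated SBMs)}. R\'acz and Sridhar~\cite{RS21} found the threshold for exact matching in this model and asked for an efficient algorithm. Chai and R\'acz~\cite{CR24} gave one above Otter's constant. Following~\cite{MWXY23}, they count special trees with $\Theta(\log n)$ edges, called chandeliers. They center the counts using estimated community labels, and much of their proof controls how the errors in these labels interact with the overlaps of four chandeliers.

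We prove the theorem of Chai and R\'acz by a different and much shorter argument. The trees we count are so small that their overlaps can be bounded crudely, by the number of set partitions. The counts are local, so the communities never need to be estimated.

\subsection{Models and problems}\label{sec:model}

\textbf{Correlated SBMs.} Give each vertex of $[n]:=\{1,\dots,n\}$ an independent uniform label in $\{-1,+1\}$. Given the labels, form a \emph{parent graph} $G$ by joining each pair independently, with probability $p$ if the two labels agree and $q$ if they differ. Each edge $e$ carries two $\mathrm{Bernoulli}(s)$ \emph{marks} $\xi_e$ and $\xi'_e$, all independent. The edges with $\xi_e=1$ form $G_1$, and those with $\xi'_e=1$ form $G_2'$. Renaming the vertices of $G_2'$ by an independent uniform permutation $\pi_*$ gives $G_2$. We write $(G_1,G_2)\sim\CSBM(n,p,q,s)$.

\textbf{Graph matching.} An algorithm sees $(G_1,G_2)$ and returns a set $I\subseteq[n]$ and a map $\wh\pi:I\to[n]$. The matching is \emph{almost exact} if $\wh\pi=\pi_*|_I$ and $|I|=(1-o(1))n$. It is \emph{exact} if $\wh\pi=\pi_*$. We call $(i,j)$ a \emph{true pair} if $j=\pi_*(i)$, and a \emph{fake pair} otherwise.

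\subsection{Main results: graph matching}\label{sec:results}

The following is Theorem~1.1 of~\cite{CR24}, with ``polynomial time'' sharpened to $n^{2+o(1)}$ and with $a=b$ allowed.

\begin{theorem}\label{thm:main}
Fix $a,b>0$ and $s\in[0,1]$ with $s^2>\alpha$, and let $(G_1,G_2)\sim\CSBM(n,a\frac{\log n}{n},b\frac{\log n}{n},s)$. There is an algorithm with running time $n^{2+o(1)}$ whose output $(I,\wh\pi)$ has the following properties.
\begin{enumerate}[(a)]
\item \textbf{(Almost exact matching)} With high probability, $\wh\pi=\pi_*|_I$ and $|I|=(1-o(1))n$.
\item \textbf{(Exact matching)} If moreover $s^2(a+b)/2>1$, then with high probability $\wh\pi=\pi_*$.
\end{enumerate}
\end{theorem}

The threshold in (b) is the information-theoretic one~\cite{RS21}. Three observations keep the proof short. Write $\lambda\approx s\frac{a+b}{2}\log n$ for the average degree of $G_1$.

\textbf{The communities can be ignored.} Both communities have the same expected degree. Hence a small neighborhood, viewed without labels, looks like a Galton--Watson tree with $\Poi(\lambda)$ offspring, whatever the ratio $a/b$.

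\textbf{A weak test suffices.} There are about $n^2$ fake pairs, but we do not need a test on trees with error $n^{-2}$. A test with false positive rate $\lambda^{-\omega(1)}$ is enough, because we can require $\log n/\log\lambda$ disjoint pairs of branches to pass it. An inner product of counts of trees with $\sqrt{\log\lambda}$ edges achieves this rate.

\textbf{Exact matching needs no further step.} For a true pair, the number of common branches that pass the test is roughly $\Poi(s\lambda)$, and we require only $o(\lambda)$ of them. A true pair is therefore missed with probability about $e^{-s\lambda}$. This is $o(1/n)$ under the condition in (b).

\subsection{Application: community recovery}

The application in~\cite[Theorem~1.2]{CR24} uses the matching algorithm as a black box, so it carries over. Once $\pi_*$ is known, the union of $G_1$ and $G_2'$ is an SBM with parameters $a$ and $b$ multiplied by $1-(1-s)^2$. Under the conditions of Theorem~\ref{thm:main}(b), the algorithm of~\cite{MNS16} then recovers the communities exactly in polynomial time if $(1-(1-s)^2)(\sqrt a-\sqrt b)^2/2>1$.

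\subsection{Related work}\label{sec:related}

\textbf{Counting trees.} Comparing vertices by an automorphism-weighted inner product of signed tree counts is the idea of Mao, Wu, Xu, and Yu~\cite{MWXY23}. Our counts are a local version of theirs. On Galton--Watson trees they are, up to normalization, the orthogonal polynomials of Ganassali, Massouli\'e, and Semerjian~\cite{GMS24}. The orthogonality relations in Lemma~\ref{lem:counts}(b) are due to those authors, who used them to locate Otter's threshold for correlation testing in trees. We rederive them from the classical moment formula for Poisson integrals~\cite[Chapter~12]{LP17}, which we also prove. The tree approximation of SBM neighborhoods is standard; see~\cite{MNS15}.

\textbf{Matching branches.} Ding, Ma, Wu, and Xu~\cite{DMWX21} score a pair of vertices by a maximum bipartite matching between their neighbors, which they compare by degree profiles. Ganassali, Massouli\'e, and Lelarge~\cite{GML24} accept a pair when three pairs of ``dangling trees'' pass a likelihood ratio test. Our acceptance rule has the same form as these.

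The closest recent work is by Cheng, Wang, and Ying~\cite{CWY26a,CWY26b}, who obtain running time $n^{2+o(1)}$ above Otter's threshold for correlated Erd\H{o}s--R\'enyi graphs. Their second paper includes logarithmic degree and exact matching. It computes likelihood ratios of trees of depth $(\log n)^{1/3}$ using the randomized approximation scheme for the permanent, requires five pairs of branches to pass, and ends with seeded completion. Our contribution is the choice of a far weaker, explicit test together with a growing number of branches. This removes the likelihood ratios, the permanents, and the completion step.

\subsection{Discussion and future work}

\textbf{General block models.} The proof uses only that the edge probabilities are small and the expected degrees are nearly equal; see~\eqref{eq:regular}. Theorem~\ref{thm:main} therefore holds, with the same proof, for any fixed number of communities whose expected degrees in $G$ all equal $\kappa\log n$, with $\kappa>0$ in place of $(a+b)/2$. This includes the symmetric block models, and so answers part of a question in~\cite{CR24}. We do not treat unequal expected degrees.

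\textbf{Below Otter's constant.} Our algorithm makes no use of the communities. At constant degree, they can help to detect correlation slightly below Otter's threshold~\cite{CDGL25}. It would be interesting to combine our test with community labels.

\subsection{Organization}

Section~\ref{sec:overview} gives the algorithm and derives Theorem~\ref{thm:main} from Theorems~\ref{thm:accept} and~\ref{thm:time}. Section~\ref{sec:prelim} computes moments of tree counts. Sections~\ref{sec:accept} and~\ref{sec:time} prove Theorems~\ref{thm:accept} and~\ref{thm:time}. The two propositions used in Section~\ref{sec:accept} are proved in Sections~\ref{sec:test} and~\ref{sec:local}.

\subsection{Notation}

For a rooted tree $\tau$, let $e(\tau)$ be its number of edges. A \emph{leaf} is a non-root vertex without children, and $\bullet$ is the one-vertex tree. The \emph{branch} at a child of the root consists of that child and its descendants, rooted at the child. We write $\iso(\tau,\eta)$ for the number of root-preserving isomorphisms from $\tau$ to $\eta$, and $\aut(\tau):=\iso(\tau,\tau)$. For a rooted graph $H$, let $\emb(\tau,H)$ count the injective maps $V(\tau)\to V(H)$ that send root to root and edges to edges. The graph $H$ with vertex $i$ deleted, rooted at $u$, is written $(H-i,u)$. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $n$ and $\lambda$ are always assumed large.

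\section{Proof overview and proof of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{Signed tree counts}

The algorithm has one parameter, the average degree $\lambda$.

\begin{definition}[Signed count]\label{def:count}
For a rooted tree $\tau$ and a rooted graph $H$, let
\[
F_\tau(H):=\sum_{L}(-\lambda)^{|L|}\,\emb(\tau-L,H),
\]
where $L$ ranges over all sets of leaves of $\tau$, and $\tau-L$ is $\tau$ with these leaves deleted.
\end{definition}

For example, $F_\bullet=1$. If the root of $H$ has degree $d$, then a single edge gives $d-\lambda$, and a root with two leaves gives $d(d-1)-2\lambda d+\lambda^2$.

Let $\calT$ be the set of all unlabeled rooted trees with $K$ edges, where
\begin{equation}\label{eq:params}
K:=\lceil\sqrt{\log\lambda}\,\rceil,\qquad k:=|\calT|,\qquad r:=2K^2,\qquad \theta:=r^3\sqrt{k}.
\end{equation}
Let $\tau^+$ be the tree obtained from $\tau$ by adding a new root adjacent to the old one.

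\begin{definition}[Signature and compatibility]
The \emph{signature} of a rooted graph $H$ is the vector $X(H)\in\mathbb{R}^{\calT}$ with entries
\[
X_\tau(H):=\frac{F_{\tau^+}(H)}{\sqrt{\aut(\tau)\,\lambda^{K+1}}}.
\]
Two rooted graphs $H$ and $H'$ are \emph{compatible} if $\langle X(H),X(H')\rangle\ge\theta$.
\end{definition}

\subsection{Algorithm overview}

Set $M:=\lceil\log n/\log\lambda\rceil$ and $\Delta:=\lceil\log^2n\rceil$. For $i,j\in[n]$, form a bipartite graph between the neighbors of $i$ in $G_1$ and the neighbors of $j$ in $G_2$, joining $u$ to $v$ when $(G_1-i,u)$ and $(G_2-j,v)$ are compatible. We say that $(i,j)$ is \emph{accepted} if this bipartite graph has a matching with $M$ edges.

\begin{algorithm}[ht]
\caption{Graph matching by compatible branches}\label{alg:main}
\textbf{Input:} Graphs $G_1,G_2$ on $[n]$ and a parameter $\lambda$.
\begin{algorithmic}[1]
\STATE If either graph has a vertex of degree greater than $\Delta$, stop and return $I=\emptyset$.
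\STATE Compute $X(G_1-i,u)$ and $X(G_2-j,v)$ for all ordered adjacent pairs $(i,u)$ in $G_1$ and $(j,v)$ in $G_2$.
\STATE Decide for every pair $(i,j)$ whether it is accepted.
\STATE For each $i$ having exactly one $j$ with $(i,j)$ accepted, put $i$ in $I$ and set $\wh\pi(i)=j$.
\end{algorithmic}
\textbf{Output:} $I$ and $\wh\pi$.
\end{algorithm}

We analyze the algorithm given the community labels. More generally, let the parent graph $G$ have independent edges with probabilities $p_{vw}$, and obtain $(G_1,G_2)$ from $G$ as before. We assume that, for constants $\delta>0$ and $s\in(\sqrt\alpha,1]$,
\begin{equation}\label{eq:regular}
\lambda=\Theta(\log n),\qquad \max_{v\ne w}p_{vw}\le n^{-\delta},\qquad \max_v\Big|\sum_{w\ne v}p_{vw}-\nu\Big|\le n^{-\delta},\qquad\text{where }\nu:=\lambda/s.
\end{equation}
Then the maximum degree of $G$ satisfies
\begin{equation}\label{eq:degree}
\PP\big(\max_v\deg_G(v)>\Delta\big)\le n\,\frac{(\nu+1)^\Delta}{\Delta!}\le n\Big(\frac{e(\nu+1)}{\Delta}\Big)^{\Delta}=n^{-\omega(1)}.
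\end{equation}

\begin{theorem}\label{thm:accept}
Assume~\eqref{eq:regular} and condition on $\pi_*$. Uniformly over all pairs,
\begin{enumerate}[(a)]
\item a fake pair is accepted with probability $n^{-\omega(1)}$;
\item a true pair is accepted with probability at least $1-e^{-(1-o(1))s\lambda}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:time}
If $\lambda=\Theta(\log n)$ is a rational number with $O(\log n)$ bits, then Algorithm~\ref{alg:main} runs in time $n^{2+o(1)}$ on every input.
\end{theorem}

\subsection{Putting things together: proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $\lambda$ equal to $s\frac{a+b}{2}\log n$, rounded to a multiple of $1/n$. Theorem~\ref{thm:time} gives the running time.

By Chebyshev's inequality, with high probability both communities have size within $n^{3/4}$ of $n/2$. Condition on any such labeling. The edges of $G$ are then independent, and every expected degree is $\frac{a+b}{2}\log n+O(n^{-1/4}\log n)$. So~\eqref{eq:regular} holds with $\delta=1/5$.

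By~\eqref{eq:degree}, Theorem~\ref{thm:accept}(a), and a union bound, with high probability the algorithm passes Step~1 and accepts no fake pair. On this event $\wh\pi=\pi_*|_I$, and $n-|I|$ is the number of true pairs that are not accepted. By Theorem~\ref{thm:accept}(b), the expected number of such pairs is at most $n^{1-s^2(a+b)/2+o(1)}$. This is always $o(n)$, and it is $o(1)$ when $s^2(a+b)/2>1$. Markov's inequality gives both parts.
\end{proof}

\begin{remark}
The algorithm need not know $a$, $b$, or $s$. Take for $\lambda$ the average degree of $G_1$, rounded to the nearest multiple of $1/\lceil n^{1/5}\rceil$. With high probability this is one of the two multiples closest to $s\frac{a+b}{2}\log n$. Both satisfy~\eqref{eq:regular} with $\delta=1/6$, so a union bound over the two values applies.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

The one result that we quote is Otter's theorem~\cite{Otter48}: the number $k$ of unlabeled rooted trees with $K$ edges satisfies
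\begin{equation}\label{eq:otter}
k^{1/K}\to1/\alpha\qquad\text{as }K\to\infty.
\end{equation}

\subsection{A moment formula for Poisson samples}

Let $x,x_1,x_2,\dots$ be i.i.d., and let $D\sim\Poi(\nu)$ be independent of them. Let $(g_j)_{j\in J}$ be a finite family of real functions such that each $g_j(x)$ has finite moments of all orders. For $B\subseteq J$ put $w(B):=\nu\,\EE\prod_{j\in B}g_j(x)$, and define
\begin{equation}\label{eq:Q}
Q(g_j:j\in J):=\sum_{A\subseteq J}\ \prod_{j\in J\setminus A}\big(-w(\{j\})\big)\sum_{\iota:A\hookrightarrow[D]}\ \prod_{j\in A}g_j(x_{\iota(j)}),
\end{equation}
where the inner sum is over injective maps. For one function, $Q(g)=\sum_{c\le D}g(x_c)-\nu\,\EE g(x)$.

\begin{lemma}\label{lem:poisson}
If $J$ is the disjoint union of $J_1,\dots,J_\ell$, then
\[
\EE\prod_{t=1}^{\ell}Q(g_j:j\in J_t)=\sum_{\calP}\prod_{B\in\calP}w(B).
\]
The sum is over the partitions $\calP$ of $J$ in which every block has at least two elements and meets each $J_t$ at most once.
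\end{lemma}

\begin{proof}
Expand the product. A term is specified by a set $A\subseteq J$ and a map $A\to[D]$ that is injective on each $A\cap J_t$. Group these maps by the partition $\calP_A$ of $A$ into their nonempty fibers. If $\calP_A$ has $m$ blocks, the group contains $D(D-1)\cdots(D-m+1)$ maps, and this number has mean $\nu^m$. The group thus contributes
\[
\prod_{B\in\calP_A}w(B)\prod_{j\in J\setminus A}\big(-w(\{j\})\big).
\]
Adding the elements of $J\setminus A$ as singletons gives a partition $\calP$ of $J$ whose blocks meet each $J_t$ at most once. For a given $\calP$, each singleton $\{j\}$ may lie inside or outside $A$, and summing over this choice gives the factor $w(\{j\})-w(\{j\})=0$. Only partitions without singletons remain.
\end{proof}

\subsection{Moments of signed tree counts}\label{sec:moments}

Take a Galton--Watson tree with $\Poi(\nu)$ offspring, where $\nu=\lambda/s$, and give each edge two independent $\mathrm{Bernoulli}(s)$ marks $\xi,\xi'$. Let $T$ be the component of the root formed by the edges with $\xi=1$, and define $T'$ in the same way from $\xi'$. Each of $T$ and $T'$ is a Galton--Watson tree with $\Poi(\lambda)$ offspring. All moments of $F_\tau(T)$ are finite, since $|F_\tau(T)|$ is bounded by a polynomial in the size of the first $e(\tau)$ generations.

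The root of the marked tree has $D\sim\Poi(\nu)$ children. They carry i.i.d.\ copies $x_1,\dots,x_D$ of $x=(\xi,\xi',T_x,T'_x)$. Here $\xi,\xi'$ are the marks on the edge to the child, and $(T_x,T'_x)$, the pair of trees below the child, is an independent copy of $(T,T')$. We use Lemma~\ref{lem:poisson} for this sample, with the functions
\[
g_\tau(x):=\xi F_\tau(T_x),\qquad g'_\tau(x):=\xi'F_\tau(T'_x).
\]

\begin{lemma}\label{lem:counts}
Let $\lambda\ge1$.
\begin{enumerate}[(a)]
\item We have $\EE F_\tau(T)=\one_{\{\tau=\bullet\}}$. If $\tau$ has branches $\tau_1,\dots,\tau_m$, then $F_\tau(T)=Q(g_{\tau_1},\dots,g_{\tau_m})$ and $F_\tau(T')=Q(g'_{\tau_1},\dots,g'_{\tau_m})$.
\item For all rooted trees $\tau$ and $\eta$,
\[
\EE[F_\tau(T)F_\eta(T)]=\lambda^{e(\tau)}\iso(\tau,\eta),\qquad \EE[F_\tau(T)F_\eta(T')]=(s\lambda)^{e(\tau)}\iso(\tau,\eta).
\]
\item If the rooted trees $\eta_1,\dots,\eta_\ell$ have $E$ edges in total, then $\big|\EE\prod_{t=1}^\ell F_{\eta_t}(T)\big|\le E!\,\lambda^{E/2}$.
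\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on the largest depth of the trees in the statement. All three are trivial when every tree is $\bullet$.

(a) In Definition~\ref{def:count}, let $A\subseteq[m]$ index the children of the root of $\tau$ that are not in $L$. An embedding of $\tau-L$ into $T$ sends these to distinct children of the root, and then embeds each remaining branch separately. Therefore
\[
F_\tau(T)=\sum_{A\subseteq[m]}\ \prod_{j\notin A}\big(-\lambda\one_{\{\tau_j=\bullet\}}\big)\sum_{\iota:A\hookrightarrow[D]}\ \prod_{j\in A}g_{\tau_j}(x_{\iota(j)}).
\]
By induction $\nu\,\EE g_{\tau_j}(x)=\lambda\one_{\{\tau_j=\bullet\}}$, so this is~\eqref{eq:Q}. The same argument applies to $T'$. For $m\ge1$, Lemma~\ref{lem:poisson} with $\ell=1$ has no admissible partition, so the mean is zero.

(b) Apply Lemma~\ref{lem:poisson} with $\ell=2$. The admissible partitions are the bijections between the branches of $\tau$ and those of $\eta$. For the second identity, a block that pairs $\tau_j$ with $\eta_{j'}$ has weight
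\[
\nu s^2\,\EE[F_{\tau_j}(T)F_{\eta_{j'}}(T')]=(s\lambda)^{1+e(\tau_j)}\iso(\tau_j,\eta_{j'}).
\]
An isomorphism from $\tau$ to $\eta$ is a bijection of branches together with an isomorphism for each pair of branches, so the identity follows. The first identity is the case $s=1$, since then $T'=T$ and the law of $T$ does not depend on $s$.

(c) Suppose that $\eta_1,\dots,\eta_\ell$ have $m$ branches in total, and apply Lemma~\ref{lem:poisson}. If the branches in a block $B$ have $E_B$ edges in total, then $|w(B)|\le\lambda\cdot E_B!\,\lambda^{E_B/2}$ by induction, because $\nu s=\lambda$. There are at most $m!$ partitions. Each has at most $m/2$ blocks and satisfies $\sum_BE_B=E-m$. The sum is therefore at most $m!\,\lambda^{m/2}(E-m)!\,\lambda^{(E-m)/2}\le E!\,\lambda^{E/2}$ in absolute value.
\end{proof}

\section{Proof of Theorem~\ref{thm:accept}: acceptance probabilities}\label{sec:accept}

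We state two propositions and then combine them. The first concerns only trees, and the second only the exploration of $G$.

\subsection{The test on trees}

\begin{proposition}[Tree test]\label{prop:test}
Fix $s\in(\sqrt\alpha,1]$. Let $(T,T')$ be as in Section~\ref{sec:moments}, and let $T''$ be an independent copy of $T$. As $\lambda\to\infty$,
\[
\PP(T\text{ and }T'\text{ are compatible})=1-o(1),\qquad \beta:=\PP(T\text{ and }T''\text{ are compatible})=\lambda^{-\omega(1)}.
\]
\end{proposition}

\subsection{Neighborhoods in the parent graph}

Fix a list $S$ of one or two distinct vertices, and set $h:=K+2$. Run breadth-first search in $G$ from $S$ to depth $h$, as follows. Initially the vertices of $S$ are discovered, at depth $0$. Discovered vertices of depth less than $h$ are processed in order of discovery. To process $v$, examine all pairs $vw$ with $w$ undiscovered. The neighbors found are discovered in increasing order and become the children of $v$.

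The result is an ordered forest $\calF$ with roots $S$, whose edges inherit their marks from $G$. An edge of $G$ is \emph{extra} if both its endpoints lie in $\calF$ but it is not an edge of $\calF$. Let $\calF^*$ consist of $|S|$ independent marked Galton--Watson trees with $\Poi(\nu)$ offspring, cut at depth $h$. When comparing $\calF$ with $\calF^*$, we forget the names of the vertices.

\begin{proposition}[Local comparison]\label{prop:local}
Assume~\eqref{eq:regular}. The following hold uniformly in $S$.
\begin{enumerate}[(a)]
\item Uniformly over sets $\mathcal{A}$ of marked ordered forests, $\PP(\calF\in\mathcal{A})\le2\,\PP(\calF^*\in\mathcal{A})+n^{-\omega(1)}$.
\item With probability $1-n^{-\omega(1)}$ there are fewer than $M/4$ extra edges.
\end{enumerate}
\end{proposition}

\subsection{Putting things together: proof of Theorem~\ref{thm:accept}}

\begin{proof}[Proof of Theorem~\ref{thm:accept}]
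Acceptance does not depend on the names of the vertices, so we may assume that $\pi_*$ is the identity and $G_2=G_2'$. For a child $u$ of a root of $\calF$, let $T_u$ and $T'_u$ be the components of $u$ in its branch formed by the edges with $\xi=1$ and with $\xi'=1$, respectively. We use the same notation in $\calF^*$. There $(T_u,T'_u)$ is a copy of $(T,T')$ cut at depth $K+1$, and this cut does not change the signatures.

\textbf{Few branches differ from those of the forest.} Call $(z,u)$ a \emph{stem} if $z\in S$ and $zu$ is an edge of $G$. The stem is \emph{good} if $u$ is a child of $z$ in $\calF$ and no extra edge has an endpoint in the branch at $u$. Otherwise it is \emph{bad}.

Consider a good stem $(z,u)$. Every vertex of the branch within distance $K$ of $u$ has been processed, so all its neighbors in $G$ lie in $\calF$. As the stem is good, they are joined to it by edges of $\calF$. Hence every path from $u$ in $G-z$ with at most $K+1$ edges stays in the branch, and
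\begin{equation}\label{eq:good}
X(G_1-z,u)=X(T_u),\qquad X(G_2-z,u)=X(T'_u).
\end{equation}

Each endpoint of an extra edge accounts for at most one bad stem. If the endpoint is a root, this stem is the extra edge itself, and otherwise it is the stem of the branch containing the endpoint. Every bad stem arises in one of these two ways. By Proposition~\ref{prop:local}(b), there are fewer than $M/2$ bad stems with probability $1-n^{-\omega(1)}$.

\textbf{(a) Fake pairs.} Take $S=(i,j)$ with $i\ne j$, and put $m:=\lceil M/2\rceil$. Suppose that $(i,j)$ is accepted and that there are fewer than $M/2$ bad stems. From a matching with $M$ edges, discard each edge $(u,v)$ for which $(i,u)$ or $(j,v)$ is bad. At least $m$ edges remain. By~\eqref{eq:good}, the forest $\calF$ then has the following property: there are distinct children $u_1,\dots,u_m$ of the first root, attached by edges with $\xi=1$, and distinct children $v_1,\dots,v_m$ of the second root, attached by edges with $\xi'=1$, such that $T_{u_t}$ and $T'_{v_t}$ are compatible for every $t$.

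In $\calF^*$, the numbers of children of these two kinds are independent $\Poi(\lambda)$ variables, and the trees below them are independent. The expected number of such configurations is thus at most $(\lambda^2\beta)^m$. By Proposition~\ref{prop:test} and $m\log\lambda\ge\frac12\log n$, this is $n^{-\omega(1)}$. Proposition~\ref{prop:local}(a) transfers the bound to $\calF$.

\textbf{(b) True pairs.} Take $S=(i)$. Let $W$ be the number of children $u$ of the root whose edge has $\xi=\xi'=1$ and for which $T_u$ and $T'_u$ are compatible. Suppose that $W\ge2M$ and that there are fewer than $M/2$ bad stems. By~\eqref{eq:good}, the pairs $(u,u)$ given by these children with good stems form a matching with at least $M$ edges, so $(i,i)$ is accepted.

Let $W^*$ be the same count in $\calF^*$. By Poisson thinning and Proposition~\ref{prop:test}, it is Poisson with mean $(1-o(1))\nu s^2=(1-o(1))s\lambda$. For every fixed $\eps\in(0,1)$,
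\[
\PP(W^*<2M)\le\eps^{-2M}\,\EE\,\eps^{W^*}=\eps^{-2M}e^{-(1-\eps)\EE W^*}=e^{-(1-\eps-o(1))s\lambda},
\]
because $M=o(\lambda)$. As $\eps$ is arbitrary, $\PP(W^*<2M)\le e^{-(1-o(1))s\lambda}$. By Proposition~\ref{prop:local}(a), the pair fails to be accepted with probability at most $2e^{-(1-o(1))s\lambda}+n^{-\omega(1)}$. Since $\lambda=\Theta(\log n)$, this is $e^{-(1-o(1))s\lambda}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:time}: running time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We have $K=O(\sqrt{\log\log n})$, so $K^{O(K)}$ and $\Delta^{O(K)}$ are both $n^{o(1)}$. Exhaustive search lists $\calT$ and the numbers $\aut(\tau)$ in time $K^{O(K)}$. After Step~1 all degrees are at most $\Delta$. Each $F_{\tau^+}$ is then computed by listing at most $2^K$ sets of leaves, with at most $\Delta^{K+1}$ embeddings for each. So Step~2 takes time $n^{1+o(1)}$.

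For each of the $n^2$ pairs, Step~3 evaluates at most $\Delta^2$ inner products and finds a maximum matching in a bipartite graph with at most $2\Delta$ vertices. The inner products
\[
\langle X(H),X(H')\rangle=\sum_{\tau\in\calT}\frac{F_{\tau^+}(H)F_{\tau^+}(H')}{\aut(\tau)\,\lambda^{K+1}}
\]
are rational numbers with $n^{o(1)}$ bits, and $\theta^2$ is an integer. Hence all comparisons can be made exactly, and each pair takes time $n^{o(1)}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:test}}\label{sec:test}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For $\tau\in\calT$ put $f_\tau:=F_\tau/\sqrt{\aut(\tau)\lambda^K}$, and write $f=(f_\tau)_{\tau\in\calT}$. By Lemma~\ref{lem:counts}(b),
\begin{equation}\label{eq:orth}
\EE[f_\tau(T)f_\eta(T)]=\one_{\{\tau=\eta\}},\qquad \EE[f_\tau(T)f_\eta(T')]=s^K\one_{\{\tau=\eta\}}.
\end{equation}
Let $\Gamma:=\sqrt k\,(rK)^K$. By~\eqref{eq:params} and~\eqref{eq:otter}, $\log\Gamma=O(K\log K)=o(\log\lambda)$, so we may assume that $\Gamma\le\lambda^{1/6}$ and $r\ge4$. By Lemma~\ref{lem:counts}(c), a product of $\ell$ coordinates of $f(T)$ has mean at most $(\ell K)!$ in absolute value. A unit vector $y\in\mathbb{R}^\calT$ has $\sum_\tau|y_\tau|\le\sqrt k$, and so
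\begin{equation}\label{eq:high}
\big|\EE\langle y,f(T)\rangle^\ell\big|\le k^{\ell/2}(\ell K)!\le\Gamma^\ell\le\lambda^{\ell/2-1}\qquad(3\le\ell\le r).
\end{equation}
The only branch of $\tau^+$ is $\tau$. Hence Lemma~\ref{lem:counts}(a) gives, for every vector $y$,
\begin{equation}\label{eq:linear}
\langle y,X(T)\rangle=Q\big(\lambda^{-1/2}\xi\,\langle y,f(T_x)\rangle\big),\qquad \langle y,X(T')\rangle=Q\big(\lambda^{-1/2}\xi'\langle y,f(T'_x)\rangle\big).
\end{equation}

\textbf{(a) Independent trees.} For a unit vector $y$, apply Lemma~\ref{lem:poisson} to $r$ copies of $\langle y,X(T)\rangle$. A block of size $\ell$ has weight $\lambda^{1-\ell/2}\,\EE\langle y,f(T)\rangle^\ell$. This equals $1$ for $\ell=2$ by~\eqref{eq:orth}, and has absolute value at most $1$ for $\ell\ge3$ by~\eqref{eq:high}. There are at most $r^r$ partitions. Rescaling,
\[
\EE\langle y,X(T)\rangle^r\le r^r\|y\|^r\qquad\text{for all }y\in\mathbb{R}^\calT.
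\]
Recall that $r$ is even. Taking $y$ to be a coordinate vector and using convexity,
\[
\EE\|X(T)\|^r\le k^{r/2-1}\sum_{\tau\in\calT}\EE X_\tau(T)^r\le k^{r/2}r^r.
\]
Conditioning on $T''$ now gives $\EE\langle X(T),X(T'')\rangle^r\le r^{2r}k^{r/2}$. By Markov's inequality and $r\ge2\log\lambda$,
\[
\beta\le\frac{r^{2r}k^{r/2}}{\theta^r}=r^{-r}\le\lambda^{-2\log r}=\lambda^{-\omega(1)}.
\]

\textbf{(b) Correlated trees.} Write $X:=X(T)$, $X':=X(T')$, $Z:=\langle X,X'\rangle$, and $\rho:=s^{K+1}$. By Lemma~\ref{lem:poisson}, \eqref{eq:orth}, and~\eqref{eq:linear}, we have $\EE[X_\tau X_\eta]=\EE[X'_\tau X'_\eta]=\one_{\{\tau=\eta\}}$ and $\EE[X_\tau X'_\eta]=\rho\one_{\{\tau=\eta\}}$. In particular, $\EE Z=k\rho$.

For four factors, the admissible partitions are the three pairings and the single block, so
\[
\EE[X_\tau X'_\tau X_\eta X'_\eta]=\rho^2+(1+\rho^2)\one_{\{\tau=\eta\}}+\frac{s}{\lambda}\,\EE\big[f_\tau(T)f_\tau(T')f_\eta(T)f_\eta(T')\big].
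\]
The last expectation is at most $(4K)!$ by H\"older's inequality and Lemma~\ref{lem:counts}(c). Summing over $\tau$ and $\eta$,
\[
\Var Z\le2k+\frac{k^2(4K)!}{\lambda}\le2k+\frac{\Gamma^4}{\lambda}\le3k.
\]
We now use $s^2>\alpha$. By~\eqref{eq:otter},
\[
\frac{\EE Z}{\sqrt k}=s^{K+1}\sqrt k=\Big(\frac{s}{\sqrt\alpha}+o(1)\Big)^K
\]
grows exponentially in $K$, whereas $\theta/\sqrt k=8K^6$. So $\theta\le\EE Z/2$ for large $\lambda$, and Chebyshev's inequality gives $\PP(Z<\theta)\le12k/(\EE Z)^2=o(1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Call a forest with $|S|$ roots and depth at most $h$ \emph{tame} if each vertex has at most $\Delta$ children. A tame forest has at most $N:=4\Delta^h=n^{o(1)}$ vertices. By~\eqref{eq:degree}, $\calF$ is tame with probability $1-n^{-\omega(1)}$.

(a) The search does not look at the marks. Given the shape of the forest, the marks therefore have the same law in $\calF$ as in $\calF^*$. It suffices to show that each tame shape is at most twice as likely for $\calF$ as for $\calF^*$.

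Fix a tame shape. Condition on any history of the search that agrees with this shape so far, and let $v$ be the next vertex to be processed. The pairs from $v$ to the set $U$ of undiscovered vertices have not been examined. At most $N$ vertices are discovered, so $\mu:=\sum_{w\in U}p_{vw}$ satisfies $|\mu-\nu|\le(N+1)n^{-\delta}$ by~\eqref{eq:regular}. For $\ell\le\Delta$, the conditional probability that $v$ has $\ell$ children is
\[
\prod_{w\in U}(1-p_{vw})\sum_{\substack{U'\subseteq U\\|U'|=\ell}}\ \prod_{w\in U'}\frac{p_{vw}}{1-p_{vw}}
\le e^{-\mu}\frac{\mu^\ell}{\ell!}(1-n^{-\delta})^{-\ell}
\le(1+n^{-\delta/2})\,e^{-\nu}\frac{\nu^\ell}{\ell!},
\]
where the last step uses $\Delta N=n^{o(1)}$. Multiplying over the at most $N$ processed vertices, we obtain the probability of the shape for $\calF^*$, times a factor of at most $(1+n^{-\delta/2})^N\le2$.

(b) Condition on a complete history of the search for which $\calF$ is tame. Every examined pair is either an edge of $\calF$ or a non-edge of $G$. The unexamined pairs are still independent, and each is an edge with probability at most $n^{-\delta}$. At most $N^2$ of them have both endpoints in $\calF$. So the probability of at least $M/4$ extra edges is at most $(N^2n^{-\delta})^{\lceil M/4\rceil}$, which is $n^{-\omega(1)}$ because $M\to\infty$.
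\end{proof}

\end{document}
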